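\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TV}{\mathrm{Tot.Var.}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\title{A short proof of the compactness estimates\\
for hyperbolic systems of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ancona, Glass and Nguyen proved that the Kolmogorov $\varepsilon$-entropy in $L^1$
of the set of small BV solutions of a strictly hyperbolic system, taken at a fixed
positive time, is of order $1/\varepsilon$. We give a short proof of their upper and
lower estimates, with better constants. The lower estimate comes from explicit
simple waves of one characteristic family, which form a rescaled isometric copy of
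the Hamming cube. No wave interactions and no controllability argument are involved.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be an open, connected neighbourhood of the origin and let
$f:\Omega\to\R^N$ be of class $C^2$. This note concerns the system
\begin{equation}\label{cl}
u_t+f(u)_x=0,\qquad t\geq0,\ x\in\R,
\end{equation}
under the hypothesis of strict hyperbolicity: $Df(u)$ has real eigenvalues
$\lambda_1(u)<\dots<\lambda_N(u)$. The right and left eigenvectors are normalized by
$|r_i|=1$ and $l_i\cdot r_j=\delta_{ij}$, where $|\cdot|$ is the Euclidean norm.
We write $(S_t)_{t\geq0}$ for the Bianchini--Bressan semigroup \cite{BB} of entropy
weak solutions. For some $\delta_0>0$, its invariant domain $\mathcal D_0$ satisfies
\begin{equation}\label{dom}
\big\{v\in L^1(\R,\Omega)\ \big|\ \TV(v)\leq\delta_0\big\}\subset\mathcal D_0\subset
\big\{v\in L^1(\R,\Omega)\ \big|\ \TV(v)\leq2\delta_0\big\}.
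\end{equation}
We take from the general theory the following two standard properties, and nothing
else. Both are also used in \cite{AGN15}.
\begin{enumerate}
\item[(P1)] \emph{Lipschitz solutions are trajectories.} Let $u$ be a Lipschitz,
compactly supported function on $[0,T]\times\R$ that solves \eqref{cl} a.e., with
$u(t,\cdot)\in\mathcal D_0$ for all $t$. Then $u(t,\cdot)=S_tu(0,\cdot)$.
(This is the shock-free case of \cite[Theorem~1.1]{BDL}; see also
\cite[Section~15]{BB}.)
\item[(P2)] \emph{Finite propagation speed.} If $\overline u\in\mathcal D_0$ vanishes
outside $[x^-,x^+]$, then $S_t\overline u$ vanishes outside
$[x^-+t\inf_\Omega\lambda_1,\ x^++t\sup_\Omega\lambda_N]$.
(Cf.\ \cite[Chapter~10]{Daf}. This is needed only for the upper estimate.)
\end{enumerate}

For a set $K\subset L^1(\R,\Omega)$, the \emph{$\varepsilon$-entropy}
$H_\varepsilon(K)$ is the base $2$ logarithm of the least number of sets of
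$L^1$-diameter at most $2\varepsilon$ that cover $K$. Lax \cite{Lax} proposed it as a
benchmark for the resolution of numerical schemes. Given $L,m,M,T>0$ and an interval
$I$ of length $2L$, the set of interest is
\[
K_T\doteq S_T\big(\mathcal L_{[I,m,M]}\cap\mathcal D_0\big),\qquad
\mathcal L_{[I,m,M]}\doteq\big\{\overline u\in L^1(\R,\Omega)\ \big|\
\overline u=0\text{ outside }I,\ \|\overline u\|_{L^1}\leq m,\
\|\overline u\|_{L^\infty}\leq M\big\}.
\]

For scalar equations with uniformly convex flux, an upper bound of order
$1/\varepsilon$ is due to De Lellis and Golse \cite{DLG}, and a lower bound of the
same order to Ancona, Glass and Nguyen \cite{AGN12}. Later work treats degenerate
scalar fluxes \cite{AGN19} and finite difference schemes \cite{ABC}. For general
systems the result is the following main theorem of \cite{AGN15}.

\begin{theorem}[{\cite[Theorem~1]{AGN15}}]\label{old}
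In the above setting, for all sufficiently small $\varepsilon>0$:
\begin{enumerate}
\item[(i)] $\displaystyle H_\varepsilon(K_T)\geq\frac{N^2L^2}{T}\cdot
\frac{\big(\min\{c_1,\,c_2\frac TL\}\big)^2}
{\max\big\{c_3,\ c_4\frac{N^2L}{T},\ c_5\frac{NL}{\delta_0T}\big\}}
\cdot\frac1\varepsilon$;
\item[(ii)] $\displaystyle H_\varepsilon(K_T)\leq48N\delta_0L_T\cdot\frac1\varepsilon$,
\quad where
$\displaystyle L_T\doteq L+\frac T2\big(\sup_\Omega\lambda_N-\inf_\Omega\lambda_1\big)$.
\end{enumerate}
\end{theorem}

The constants specified in \cite{AGN15} are
\begin{equation}\label{const}
\begin{gathered}
c_1=\frac{c_2}{c_2+\lambda_N(0)-\lambda_1(0)},\qquad
c_2=\min_i\big\{\lambda_{i+1}(0)-\lambda_i(0)\big\},\\
c_3=432\ln2\cdot\max_i\sup_B|\nabla\lambda_i|,\qquad
c_5=1728\ln2\cdot\max_i|l_i(0)|,
\end{gathered}
\end{equation}
where $B\subset\Omega$ is a closed ball centered at the origin, and $c_1=1$ when
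$N=1$. The value of $c_4$ will not matter. We shall deduce Theorem~\ref{old}, with
these constants, from a stronger statement.

\begin{theorem}\label{new}
Set $\kappa\doteq\min_i|\nabla\lambda_i(0)\cdot r_i(0)|$, and read $1/\kappa=\infty$
if $\kappa=0$. For all sufficiently small $\varepsilon>0$,
\begin{equation}\label{main}
\frac1{80}\min\Big\{\frac{L^2}{\kappa T},\ \delta_0L\Big\}\cdot\frac1\varepsilon
\ \leq\ H_\varepsilon(K_T)\ \leq\ 32N\delta_0L_T\cdot\frac1\varepsilon.
\end{equation}
\end{theorem}

\begin{remark}
The lower bound in \eqref{main} does not involve the gaps between the eigenvalues.
Unlike Theorem~\ref{old}-(i), it stays away from zero as $T\to0$. It is independent
of $T$ as soon as one family has $\nabla\lambda_i(0)\cdot r_i(0)=0$.
\end{remark}

The proof of (i) in \cite{AGN15}, the only earlier one we know, prescribes at time
$T$ a profile made of $N$ simple waves, one for each family, and solves \eqref{cl}
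backward. These waves cross. One therefore needs an existence theorem and $C^1$
bounds in the interaction region, together with an estimate on the spreading of the
support. Using all the families produces the factor $N^2$ in (i).

Our starting point is that this factor is cancelled by $c_1^2$, since
$c_1\leq1/N$. One family should then be enough, and for one family the solutions
are explicit. The argument has two steps.
\begin{itemize}
\item[1.] Cut $I$ into $n$ equal cells, and in each cell either place a small
tent-shaped simple wave or leave the state $0$. The cell boundaries all travel at
the same speed, so the cells evolve independently. At time $T$ the $L^1$ distance
between two such solutions is an exact multiple of the Hamming distance between
their patterns.
\item[2.] Bound the size of a Hamming ball, with $n$ of order $1/\varepsilon$.
\end{itemize}

The ingredients are classical. For simple waves see \cite[Section~7.6]{Daf}.
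Indexing tents by binary words and counting Hamming balls is the method of
\cite{AGN12,AGN15}, which follows Bartlett, Kulkarni and Posner \cite{BKP}. We count
with Chernoff's exponential weight where \cite{AGN15} uses Hoeffding's inequality.
For (ii), \cite{AGN15} quotes the covering estimate for BV functions of \cite{BKP}.
To be self-contained we prove what is needed, by the usual discretization (compare
\cite{BKP,DLG}). Our contribution is the reduction to one family and the forward
construction with its exact distance formula. The separate theorem on Temple systems
in \cite{AGN15} is not treated here.

Section~\ref{s:waves} constructs the solutions. Section~\ref{s:lower} proves the lower
estimates of both theorems, and Section~\ref{s:upper} the upper ones.

\section{Simple waves of a single family}\label{s:waves}

\subsection{Explicit solutions}

Fix a family $i$ with $|\nabla\lambda_i(0)\cdot r_i(0)|=\kappa$. Let $R$ solve
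$R'=r_i(R)$, $R(0)=0$, and put
\begin{equation}\label{b}
a(s)\doteq\lambda_i(R(s)),\qquad
b\doteq\min\Big\{\frac1{2\kappa T},\ \frac{\delta_0}{2L}\Big\}.
\end{equation}
Near $s=0$ the functions $R$ and $a$ are $C^1$, with $|R'|=1$ and
$bT|a'(0)|=bT\kappa\leq\frac12$. Hence we can fix $0<d\leq\min\{M,\frac m{2L}\}$ so
small that $R$ is defined on $[0,d]$ and
\begin{equation}\label{d}
bT\,|a'(s)|\leq\tfrac23,\qquad \tfrac{12}{13}\,s\leq|R(s)|\leq s
\qquad\forall\,s\in[0,d].
\end{equation}

\begin{lemma}\label{wave}
Let $\beta:\R\to[0,d]$ be $b$-Lipschitz and vanish outside $I$. Then
$R\circ\beta\in\mathcal L_{[I,m,M]}\cap\mathcal D_0$. For every $t\in[0,T]$ the map
$X_t(y)\doteq y+t\,a(\beta(y))$ is an increasing bi-Lipschitz bijection of $\R$, and
\begin{equation}\label{formula}
\big(S_t(R\circ\beta)\big)(X_t(y))=R(\beta(y)).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{d}, $X_t'=1+t\,a'(\beta)\beta'\in[\frac13,\frac53]$ a.e. So
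$(t,y)\mapsto(t,X_t(y))$ is a bi-Lipschitz bijection of $[0,T]\times\R$, and the
relation $v(t,X_t(y))=\beta(y)$ defines a compactly supported Lipschitz function
$v$. Differentiating this relation in $t$ gives $v_t+a(v)v_x=0$ a.e. Therefore
$u\doteq R(v)$ satisfies
\[
u_t+f(u)_x=v_t\,r_i(u)+v_x\,Df(u)\,r_i(u)=\big(v_t+a(v)v_x\big)\,r_i(u)=0
\quad\text{a.e.}
\]
Each $u(t,\cdot)$ is an increasing reparametrization of $R\circ\beta$, so its total
variation is $\int|\beta'|\leq2Lb\leq\delta_0$. Thus $u(t,\cdot)\in\mathcal D_0$ by
\eqref{dom}, and (P1) yields \eqref{formula}. Finally,
$\|R\circ\beta\|_{L^\infty}\leq d\leq M$ and $\|R\circ\beta\|_{L^1}\leq2Ld\leq m$.
\end{proof}

\subsection{A Hamming cube of solutions}

Given an integer $n\geq bL/d$, cut $I$ into intervals $J_1,\dots,J_n$ of length
$2L/n$. The tent $\tau_k(y)\doteq b\cdot\mathrm{dist}(y,\R\setminus J_k)$ has height
$bL/n\leq d$ and integral $bL^2/n^2$. For $\sigma\in\{0,1\}^n$,
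Lemma~\ref{wave} applies to $\beta_\sigma\doteq\sum_k\sigma_k\tau_k$, so that
\[
\varphi_\sigma\doteq S_T(R\circ\beta_\sigma)\in K_T.
\]
Below, $|p|_1$ denotes the sum of the absolute values of the entries of $p$.

\begin{proposition}\label{cube}
For all $\sigma,\sigma'\in\{0,1\}^n$,
\begin{equation}\label{iso}
\|\varphi_\sigma-\varphi_{\sigma'}\|_{L^1}=\mu\,|\sigma-\sigma'|_1,
\qquad\text{where}\quad
\mu\doteq\int_\R|R(\tau_1(y))|\,dy\ \geq\ \frac{12}{13}\cdot\frac{bL^2}{n^2}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\beta_\sigma$ vanishes at the endpoints of $J_k$, the corresponding map $X_T$
sends $J_k$ onto $J_k+a(0)T$, whatever $\sigma$ is. By \eqref{formula},
$\varphi_\sigma$ vanishes outside these $n$ intervals, and its restriction to
$J_k+a(0)T$ depends only on $\sigma_k$. This restriction is zero if $\sigma_k=0$.
If $\sigma_k=1$, the substitution $x=X_T(y)$ shows that its $L^1$ norm is
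\[
\int_{J_k}|R(\tau_k)|\,\big(1+T\,a'(\tau_k)\,\tau_k'\big)\,dy
=\int_{J_k}|R(\tau_k)|\,dy=\mu.
\]
Indeed, the term containing $\tau_k'$ is the derivative of a function of $\tau_k$,
and $\tau_k$ vanishes at both ends of $J_k$. Summing over the $k$ with
$\sigma_k\neq\sigma_k'$ gives the identity. The bound on $\mu$ follows from \eqref{d}.
\end{proof}

\section{Lower compactness estimates}\label{s:lower}

\subsection{A counting lemma}

The next inequality serves for both the lower and the upper estimate.

\begin{lemma}\label{count}
For $A\subset\Z$, $q>1$, $\rho\geq0$ and an integer $n\geq1$,
\[
\mathrm{Card}\big\{p\in A^n\ \big|\ |p|_1\leq\rho\big\}
\leq q^{\rho}\Big(\sum_{j\in A}q^{-|j|}\Big)^{n}.
\]
\end{lemma}

\begin{proof}
The right-hand side equals $\sum_{p\in A^n}q^{\rho-|p|_1}$, and every $p$ counted on
the left contributes at least $1$ to this sum.
\end{proof}

\subsection{Conclusion of the proofs of the lower bounds}

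\begin{proof}[Proof of the lower bound in Theorem~\ref{new}]
Take $n\doteq\lfloor bL^2/(13\varepsilon)\rfloor$. For small $\varepsilon$ we have
$n\geq bL/d$, so Proposition~\ref{cube} applies and gives $\mu\geq12\varepsilon/n$.
Suppose that a set of diameter at most $2\varepsilon$ contains $\varphi_{\sigma'}$.
By \eqref{iso}, it can contain $\varphi_\sigma$ only if $|\sigma-\sigma'|_1\leq n/6$.
Apply Lemma~\ref{count} to $p_k=|\sigma_k-\sigma_k'|$, with $A=\{0,1\}$ and $q=4$.
Since $(5/4)^3<2$, the number of such $\sigma$ is at most
\[
4^{n/6}\,(5/4)^n\leq2^{2n/3}.
\]
At least $2^{n/3}$ sets are therefore needed to cover the $2^n$ functions
$\varphi_\sigma\in K_T$. For small $\varepsilon$ this yields, by \eqref{b},
\[
H_\varepsilon(K_T)\geq\frac n3\geq\frac{bL^2}{40\,\varepsilon}
=\frac1{80}\min\Big\{\frac{L^2}{\kappa T},\ \delta_0L\Big\}\cdot\frac1\varepsilon.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{old}-(i)]
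From $\lambda_N(0)-\lambda_1(0)\geq(N-1)c_2$ we get $Nc_1\leq1$. Also, \eqref{const}
gives $c_3\geq80\kappa$ and, because $|l_i|\geq l_i\cdot r_i=1$, $c_5\geq80$.
Hence the coefficient of $1/\varepsilon$ in (i) is at most
\begin{equation}\label{compare}
\frac{L^2}{T}\cdot\frac{(Nc_1)^2}{\max\big\{c_3,\ c_5\frac{NL}{\delta_0T}\big\}}
\leq\frac1{80}\min\Big\{\frac{L^2}{\kappa T},\ \frac{\delta_0L}{N}\Big\},
\end{equation}
and (i) follows from the lower bound in \eqref{main}.
\end{proof}

\section{Upper compactness estimates}\label{s:upper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{new} and of Theorem~\ref{old}-(ii)]
We may assume $L_T<\infty$. Put $\ell\doteq2L_T$ and $V\doteq2\delta_0$. By (P2) and
\eqref{dom}, every $\varphi\in K_T$ vanishes outside one fixed interval
$[x_1,x_1+\ell]$ and satisfies $\TV(\varphi)\leq V$. We work with right-continuous
representatives. Let $\varepsilon\leq\ell V/3$, and set
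\[
\eta\doteq\frac{\varepsilon}{\sqrt N\,\ell},\qquad
n\doteq\Big\lceil\frac{2\ell V}{\varepsilon}\Big\rceil,\qquad
x_k\doteq x_1+(k-1)\frac\ell n\quad(0\leq k\leq n+1).
\]
To $\varphi\in K_T$ associate the vectors
$z_k\doteq\lfloor\varphi(x_k)/\eta\rfloor\in\Z^N$, $0\leq k\leq n$, with integer parts
taken componentwise. Note that $z_0=0$. Call
$p\doteq(z_k-z_{k-1})_{1\leq k\leq n}\in\Z^{nN}$ the \emph{code} of $\varphi$.

If $\varphi$ and $\psi$ have the same code, they have the same $z_k$. Then, for
$1\leq k\leq n$,
\[
|\varphi-\psi|\leq\sqrt N\,\eta+\TV\big(\varphi-\psi;[x_k,x_{k+1}]\big)
\qquad\text{on }[x_k,x_{k+1}].
\]
Integrating and summing, we get
$\|\varphi-\psi\|_{L^1}\leq\sqrt N\eta\ell+2V\ell/n\leq2\varepsilon$. So the codes
partition $K_T$ into sets of diameter at most $2\varepsilon$, and it remains to
count them.

Since $|\lfloor s\rfloor-\lfloor s'\rfloor|\leq|s-s'|+1$, every code satisfies
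\[
|p|_1\leq\frac{\sqrt N\,V}{\eta}+nN=\frac{N\ell V}{\varepsilon}+nN.
\]
By Lemma~\ref{count} with $A=\Z$ and $q=2$, there are at most
$2^{N\ell V/\varepsilon+nN}\,3^{nN}\leq2^{N\ell V/\varepsilon+3nN}$ codes. As
$3n\leq6\ell V/\varepsilon+3\leq7\ell V/\varepsilon$, we conclude that
\[
H_\varepsilon(K_T)\leq\frac{8N\ell V}{\varepsilon}
=\frac{32N\delta_0L_T}{\varepsilon}\leq\frac{48N\delta_0L_T}{\varepsilon}.
\qedhere
\]
\end{proof}

\begin{remark}
In the proof of (ii) in \cite{AGN15}, the total variation of a vector function is
the sum of the variations of its components. This lies between the Euclidean
variation and $\sqrt N$ times it. With that convention in \eqref{dom}, our upper
bound holds a fortiori, and our lower bound holds with $\delta_0/\sqrt N$ in place
of $\delta_0$. By \eqref{compare} this still implies (i), so Theorem~\ref{old} is
proved under either convention.
\end{remark}

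\end{document}
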